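\documentclass{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[The second order variational principle without injectivity radius]
{The second order smooth variational principle without injectivity radius bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the second order smooth variational principle holds on every
complete Riemannian manifold of bounded sectional curvature, of any finite or
infinite dimension, with no assumption on the injectivity or convexity radius.
In fact only the integrals of the curvature along short geodesics need to be
controlled, and we determine how fast the curvature may grow at infinity.
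\end{abstract}

\maketitle

\section{Introduction and main result}

In the absence of compactness, a function which is lower semicontinuous and
bounded below may have no minimizer. A variational principle restores the
minimizer at the price of a small perturbation. What one learns at the new
minimum point depends on the sense in which the perturbation is small. For
second order problems, such as maximum principles or viscosity solutions of
elliptic equations, one wants its Hessian to be small too.

Ekeland's principle \cite{Ek} gives Lipschitz perturbations in any complete
metric space. Smooth perturbations in Banach spaces were obtained by Borwein
and Preiss \cite{BP} and, through a category argument, by Deville, Godefroy and
Zizler \cite{DGZ}. On Riemannian manifolds the first order principle needs
nothing but completeness: see \cite{AFL, AFLR} and, for nonseparable manifolds,
\cite{JS}. The second order principle is due to Azagra and Fry \cite{AF}. They
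assumed that the sectional curvature is bounded and that the injectivity radius
$i(M)$ and the convexity radius $c(M)$ are positive, and they asked whether the
bump functions used in their proof exist on every complete manifold. The same
three hypotheses appear in the later extension by Azagra and Ferrera \cite{AFe}
of the Lasry--Lions regularization \cite{LL}. We know of no weaker geometric
hypotheses for the principle in infinite dimensions.

More is available in finite dimensions, where the principle follows easily from
the existence of an exhaustion function with bounded gradient and Hessian.
Cheeger and Gromov \cite{CG} constructed one when the curvature is bounded.
Impera, Rimoldi and Veronelli \cite{IRV1, IRV2} allowed $|K|\leq G(r)^2$, where
$r$ is the distance to a point, $\int^\infty 1/G=\infty$, and $G$ satisfies
some regularity conditions. They also treated two-sided Ricci bounds combined
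with injectivity radius bounds, which we do not consider. These arguments rely
on integration or elliptic estimates, and on the compactness of balls.

Here we remove the assumptions on $i(M)$ and $c(M)$ in all dimensions, and we
replace the curvature bound by a condition which is neither pointwise nor
radial. It is expressed through the following quantity, where $K(v,w)$ is the
sectional curvature of the plane spanned by $v$ and $w$.

\begin{defn}\label{def:rho}
A number $r\in(0,1]$ is {\em admissible} at $x\in M$ if
$$
\Big|\int_0^\ell K(\gamma'(t),E(t))\,dt\Big|\leq\frac1r
$$
for every unit speed geodesic $\gamma:[0,\ell]\to B(x,r)$ with $\ell\leq r$ and
every parallel unit field $E$ orthogonal to $\gamma$. The {\em curvature scale}
$\rho(x)$ is the supremum of the numbers admissible at $x$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
Let $M$ be a complete Riemannian manifold modelled on an arbitrary real Hilbert
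space. Suppose that
\begin{equation}\tag{$*$}
\int_0^\infty\rho(c(t))\,dt=\infty\quad\text{for every unit speed curve }
c:[0,\infty)\to M.
\end{equation}
Let $f:M\to(-\infty,\infty]$ be lower semicontinuous, bounded below and not
identically $+\infty$, and let $\varepsilon>0$. Then there is
$\varphi\in C^2(M)$ such that
\begin{enumerate}
\item $f-\varphi$ has a strong minimum on $M$;
\item $\max\{\|\varphi\|_\infty,\|d\varphi\|_\infty,\|d^2\varphi\|_\infty\}<\varepsilon$;
\item $\varphi$ is of class $C^\infty$ if $M$ is separable.
\end{enumerate}
Condition $(*)$ holds in each of the following cases, where $o\in M$,
$G:[0,\infty)\to[1,\infty)$ is any nondecreasing function with
$\int_0^\infty dt/G(t)=\infty$, and $G_x=G(d(o,x))$:
\begin{enumerate}
\item[(a)] at every point $x$ one has $|K|\leq G_x^2$;
\item[(b)] at every point $x$ one has $K\geq-G_x^2$, and $d\exp_x(\xi)$ is
invertible whenever $\|\xi\|<1/G_x$.
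\end{enumerate}
\end{thm}

\noindent A minimum is {\em strong} if all minimizing sequences converge to the
minimum point.

With $G$ constant, (a) is the theorem of \cite{AF} with both radius assumptions
deleted. It applies, for instance, to the quotient of the hyperbolic space
$\ell_2\times(0,\infty)$ by the translations with integer coordinates, where
$K=-1$ and $i(M)=0$. Case (b) shows that, if one keeps $i(M)>0$, one may
instead delete the convexity assumption and the upper curvature bound. As far
as we know, (b) and the criterion $(*)$ are new in finite dimensions as well.

We do not claim that $(*)$ is necessary, but Section \ref{sec:ex} shows that
the theorem is sharp in two respects. For every nondecreasing $G\geq1$ with
$\int_0^\infty 1/G<\infty$, the principle fails on a surface satisfying both
(a) and (b). It also fails on a complete surface with $K\geq0$, so the
condition on $d\exp_x$ cannot be dropped from (b). Either surface gives a
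negative answer to the question in \cite{AF}.

The bumps of \cite{AF} are functions of $d(z,\cdot)^2$. When $i(M)=0$ this
function need not be smooth on balls of a fixed radius, and in infinite
dimensions it cannot be mollified. We regularize by a Lasry--Lions convolution
taken over tangent vectors rather than points. This only gives a Lipschitz
gradient, so we also prove that a function with Lipschitz gradient on a ball of
any Hilbert space can be approximated by $C^2$ functions with almost the same
second order bound (Theorem \ref{hilbert}).

\medskip

We use the following conventions, and refer to \cite{Lang} for background.
Manifolds are connected and $C^\infty$, and the metric induces the topology of
each tangent space $TM_x$. Completeness refers to the Riemannian distance $d$;
it implies that $\exp_x$ is defined on all of $TM_x$. Curves are piecewise
smooth, $L(c)$ is the length of $c$, and a prime on a field along a curve is
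the covariant derivative. The Hessian of $\varphi$ is $d^2\varphi$, and
$\|d^2\varphi(x)\|=\sup_{\|v\|=1}|d^2\varphi(x)(v,v)|$. The letter $C$ denotes
absolute constants, which may vary from line to line.

Since the curvature tensor is locally bounded, $0<\rho\leq1$. If $r$ is
admissible at $x$, then every positive $r'\leq r-d(x,y)$ is admissible at $y$.
Hence $\rho$ is $1$-Lipschitz. We put
$$
d_\rho(x,y)=\inf\Big\{\int_c\rho\,ds \,:\, c\text{ joins }x\text{ to }y\Big\}.
$$
This distance induces the topology of $M$, because
$$
\tfrac12\rho(x)\min\{d(x,y),\tfrac12\rho(x)\}\leq d_\rho(x,y)\leq d(x,y).
$$

We end the introduction with a consequence of the method. It is a
dimension-free form of the smoothing in \cite{CG}. Compared with \cite{AFe}, it
needs no radius assumption and gives $C^2$ instead of $C^{1,1}$ functions.

\begin{cor}
Let $M$ be complete with $\inf\rho>0$, as is the case when $K$ is bounded. If
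$h:M\to\mathbb R$ is $1$-Lipschitz and $0<s<\inf\rho$, there is $u\in C^2(M)$
with $|u-h|\leq s$, $\|du\|\leq C$ and $\|d^2u\|\leq C/s$.
\end{cor}
\begin{proof}
Take $\Omega=M$ in Proposition \ref{key}.
\end{proof}

\section{Smoothing functions with Lipschitz gradient}

No curvature assumption is made in this section. Its main result is the
following theorem, which we have not found in the literature even for $\ell_2$.

\begin{thm}\label{hilbert}
Let $B$ be an open ball of a real Hilbert space $H$, let $f\in C^1(B)$ have
$L$-Lipschitz gradient, and let $\varepsilon>0$. There is $g\in C^2(B)$ such
that
$$
|g-f|\leq\varepsilon,\qquad\|\nabla g-\nabla f\|\leq\varepsilon,\qquad
\|d^2g\|\leq L+\varepsilon\qquad\text{on }B.
$$
If $H$ is separable, $g$ can be taken of class $C^\infty$.
\end{thm}

By an example of Nemirovskii and Semenov \cite{NS}, one cannot require $d^2g$
to be uniformly continuous; see also \cite{Pr} for approximation with second
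derivatives in a weaker sense. The idea of projecting $x$ onto a subspace
selected by the size of the tails of $x$ goes back to Moulis \cite{Mo}, and
induction along long chains of projections to Amir and Lindenstrauss \cite{AL}.
For the induction to work, the bound on the Hessian must not deteriorate. We
achieve this with a logarithmic cutoff, whose main error falls in the
directions which the projections annihilate.

By scaling, we assume that $B$ is the unit ball and $L=1$. Let $\kappa$ be an
infinite cardinal. A {\em chain} is an increasing family
$(P_\alpha)_{\alpha\leq\kappa}$ of orthogonal projections such that $P_0=0$,
$P_\kappa=I$, and $P_\beta x=\lim_{\alpha\uparrow\beta}P_\alpha x$ for all $x$
and all limit ordinals $\beta\leq\kappa$. Write $Q_\alpha=I-P_\alpha$ and
$x_\alpha=(P_{\alpha+1}-P_\alpha)x$. The {\em defect} of the chain is the
function
$$
\nu(x)=\sup_{\alpha<\kappa}\|Q_{\alpha+1}\nabla f(P_{\alpha+1}x)\|,\qquad x\in B.
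$$

\begin{lem}\label{step}
For each $\varepsilon>0$ there is a number $A$, depending only on
$\varepsilon$, with the following property. If $(P_\alpha)$ is a chain and
Theorem \ref{hilbert} holds in $P_\alpha H$ for all $\alpha<\kappa$, then some
$g\in C^2(B)$ satisfies
$$
\max\{|g-f|,\ \|\nabla g-\nabla f\|,\ \|d^2g\|-1\}\leq\varepsilon+A\nu
\quad\text{pointwise on }B.
$$
If $\kappa=\omega$ and $H$ is separable, $g$ can be taken of class $C^\infty$.
\end{lem}

\begin{proof}
{\em Step 1: a partition of unity.} Fix a smooth nondecreasing function
$\theta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $N\geq1$
let $\tau=e^{-2N}$, $J=[\tau,e^{-N}]$ and $\Theta(t)=\theta(2+N^{-1}\log t)$,
with $\Theta(t)=0$ for $t\leq0$. For $t>0$ we have
\begin{equation}\label{Theta}
|\Theta^{(j)}(t)|\leq\frac{C}{Nt^j}\mathbf 1_J(t)\quad(j=1,2,3),\qquad
t|\Theta''(t)|\leq\Theta'(t)+\frac{C}{N^2t}\mathbf 1_J(t).
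\end{equation}
Put $q_0(x)=1+\|x\|^2$ and $q_\alpha(x)=\|Q_\alpha x\|^2$ for $\alpha\geq1$. By
the continuity of the chain, the intervals $I_\alpha=(q_{\alpha+1},q_\alpha]$,
$\alpha<\kappa$, partition $(0,q_0]$. The length of $I_\alpha$ is at least
$\|x_\alpha\|^2$. The functions
$$
\psi_\alpha=\Theta(q_\alpha)-\Theta(q_{\alpha+1})=\int_{I_\alpha}\Theta'
$$
are nonnegative and add up to $1$. If $\psi_\alpha(x)\neq0$, then
$q_{\alpha+1}(x)<e^{-N}$.

Write $\psi_\alpha=(q_\alpha-q_{\alpha+1})\omega_\alpha$, where
$\omega_\alpha=\int_0^1\Theta'(tq_\alpha+(1-t)q_{\alpha+1})\,dt$. Up to a
constant vector, $x\mapsto(q_\alpha-q_{\alpha+1})_\alpha$ is the quadratic map
$x\mapsto(\|x_\alpha\|^2)_\alpha$, of norm at most one, into $\ell_1(\kappa)$.
Each derivative of $\omega_\alpha$ is bounded on $B$ in terms of $N$ and its
order only, so $(\omega_\alpha)_\alpha:B\to\ell_\infty(\kappa)$ is smooth.
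Therefore $\psi=(\psi_\alpha)_\alpha:B\to\ell_1(\kappa)$ is smooth, and its
first two derivatives are bounded by a number $A_N\geq1$ depending only on $N$.

\smallskip
{\em Step 2: weighted estimates.} Fix $x\in B$ and a unit vector $v$, and let
$a_\alpha=\langle Q_\alpha x,v\rangle$ and $b_\alpha=\|Q_\alpha v\|^2$. We claim
that
\begin{align}
\sum_\alpha\sqrt{q_{\alpha+1}}\,|d\psi_\alpha(v)|&\leq\frac C{\sqrt N},\label{w1}\\
\sum_\alpha q_{\alpha+1}\,|d^2\psi_\alpha(v,v)|&\leq
2\sum_\alpha\psi_\alpha b_{\alpha+1}+\frac C{\sqrt N}.\label{w2}
\end{align}
Consider the sums
$$
S_1=\sum_{q_\alpha\leq e^{-N}}\frac{\|x_\alpha\|\,\|v_\alpha\|}{\max\{q_\alpha,\tau\}^{1/2}},
\qquad
S_2=\sum_\alpha|a_{\alpha+1}|\int_{I_\alpha\cap J}t^{-3/2}\,dt.
$$
The Cauchy--Schwarz inequality gives
$S_1^2\leq\int_0^{e^{-N}}dt/\max\{t,\tau\}=N+1$. For $t\in I_\alpha$ we have
$|a_{\alpha+1}|\leq\sum_{q_\beta<t}\|x_\beta\|\,\|v_\beta\|$, and exchanging sum
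and integral gives $S_2\leq2S_1$. Now
\begin{align*}
d\psi_\alpha(v)&=2\Theta'(q_\alpha)\langle x_\alpha,v_\alpha\rangle
+2a_{\alpha+1}\int_{I_\alpha}\Theta'',\\
d^2\psi_\alpha(v,v)&=4\Theta''(q_\alpha)(a_\alpha+a_{\alpha+1})\langle x_\alpha,v_\alpha\rangle
+4a_{\alpha+1}^2\int_{I_\alpha}\Theta'''\\
&\quad+2\Theta'(q_\alpha)\|v_\alpha\|^2+2b_{\alpha+1}\int_{I_\alpha}\Theta''.
\end{align*}
We use \eqref{Theta}, the bound $|a_\alpha|\leq\sqrt{q_\alpha}$, and the fact
that $q_{\alpha+1}\leq t$ on $I_\alpha$. The two terms of $d\psi_\alpha(v)$
contribute at most $CS_1/N$ and $CS_2/N$ to the left side of \eqref{w1}. The
first three terms of $d^2\psi_\alpha(v,v)$ contribute at most $CS_1/N$,
$CS_2/N$ and $C/N$ to the left side of \eqref{w2}. The last one contributes at
most
$$
2\sum_\alpha b_{\alpha+1}\int_{I_\alpha}t|\Theta''(t)|\,dt\leq
2\sum_\alpha b_{\alpha+1}\psi_\alpha+\frac C{N^2}\int_J\frac{dt}t .
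$$
Since $\int_Jdt/t=N$, the claim follows.

\smallskip
{\em Step 3: the approximation.} Let $\eta>0$. Apply Theorem \ref{hilbert},
with error $\eta$, to the restriction of $f$ to $B\cap P_{\alpha+1}H$, and
compose the result with $P_{\alpha+1}$. We obtain $g_\alpha\in C^2(B)$. By
Taylor's formula for $f$ at $P_{\alpha+1}x$,
\begin{equation}\label{galpha}
\begin{gathered}
|g_\alpha-f|\leq\tfrac12q_{\alpha+1}+\eta+\nu,\qquad
\|\nabla g_\alpha-\nabla f\|\leq\sqrt{q_{\alpha+1}}+\eta+\nu,\\
|d^2g_\alpha(v,v)|\leq(1+\eta)(1-b_{\alpha+1}).
\end{gathered}
\end{equation}
Define $g=\sum_\alpha\psi_\alpha g_\alpha$.

To see that $g$ is $C^2$, it suffices to check that
$F(\lambda,x)=\sum\lambda_\alpha g_\alpha(x)$ is $C^2$ on
$\ell_1(\kappa)\times B$. This function is linear in $\lambda$, and the
families $(g_\alpha)$ and $(\nabla g_\alpha)$ are uniformly bounded and
uniformly Lipschitz. This gives the existence and continuity of all partial
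derivatives of order at most two, except for $\partial_x^2F$. The series
$\sum\lambda_\alpha d^2g_\alpha(x)$ converges uniformly in $x$ for each
$\lambda$, and is Lipschitz in $\lambda$ uniformly in $x$. So it equals
$\partial_x^2F$ and is jointly continuous. If $\kappa=\omega$, the sum defining
$g$ is locally finite, because the open sets $\{q_n<\tau\}$ cover $B$ and
$\psi_k$ vanishes on $\{q_n<\tau\}$ for $k\geq n$. This gives the assertion on
$C^\infty$ smoothness.

Since $\sum d\psi_\alpha=0$ and $\sum d^2\psi_\alpha=0$, we may write
$$
d^2g(v,v)=\sum_\alpha\Big(\psi_\alpha\, d^2g_\alpha(v,v)
+2\,d\psi_\alpha(v)\,(dg_\alpha-df)(v)+(g_\alpha-f)\,d^2\psi_\alpha(v,v)\Big).
$$
From \eqref{w1}, \eqref{w2} and \eqref{galpha} we get
$$
|d^2g(v,v)|\leq\sum_\alpha\psi_\alpha(1-b_{\alpha+1})+\sum_\alpha\psi_\alpha b_{\alpha+1}
+\frac C{\sqrt N}+4A_N(\eta+\nu),
$$
and the two sums add up to $1$. In the same way, the identities
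$$
g-f=\sum\psi_\alpha(g_\alpha-f),\qquad
dg-df=\sum\psi_\alpha(dg_\alpha-df)+\sum(g_\alpha-f)\,d\psi_\alpha
$$
show that $|g-f|$ and $\|\nabla g-\nabla f\|$ are at most
$e^{-N/2}+C/\sqrt N+2A_N(\eta+\nu)$. It remains to choose $N$ large, then
$\eta$ small, and to put $A=4A_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
If $\dim H<\infty$, mollify $x\mapsto f(tx)$ with $t<1$ close to $1$.

Let $H$ be separable and infinite-dimensional. The map $\nabla f$ sends
finite-dimensional sections of $B$ to totally bounded sets. Hence there are
finite-dimensional subspaces $\{0\}=E_0\subset E_1\subset\cdots$, with dense
union, such that $\operatorname{dist}(\nabla f(y),E_n)\leq2^{-n}$ for all
$y\in B\cap E_{n-1}$. If $\Pi_n$ is the orthogonal projection onto $E_n$, then
$$
\nu_n(x):=\|(I-\Pi_n)\nabla f(\Pi_nx)\|\leq2^{-n}+\|\Pi_nx-\Pi_{n-1}x\|
\qquad(n\geq1),
$$
so $\sum_n\nu_n^2\leq4$ on $B$. Fix $m\in\mathbb N$. For $1\leq j\leq m$, the
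chain $0,\Pi_j,\Pi_{j+m},\Pi_{j+2m},\dots$ has defect
$\nu^{(j)}=\sup_{k\geq0}\nu_{j+km}$. Thus $\sum_j(\nu^{(j)})^2\leq4$, and
$\frac1m\sum_j\nu^{(j)}\leq2/\sqrt m$. The average of the $m$ functions given
by Lemma \ref{step} is $C^\infty$ and satisfies the required estimates with
error $\varepsilon+2A/\sqrt m$. As $A$ does not depend on $m$, this settles the
separable case.

Finally, let $H$ have an orthonormal basis $(z_\alpha)_{\alpha<\kappa}$, with
$\kappa$ an uncountable cardinal, and assume the theorem for spaces of smaller
density. Put $H_0=\{0\}$. For $1\leq\alpha\leq\kappa$, let $H_\alpha$ be the
smallest closed subspace which contains $\{z_\beta:\beta<\alpha\}$ and
satisfies $\nabla f(B\cap H_\alpha)\subset H_\alpha$. By the continuity of
$\nabla f$, it is obtained by adjoining values of $\nabla f$ in countably many
rounds and taking the closure. So its density is at most
$\max\{|\alpha|,\aleph_0\}$, which is less than $\kappa$ if $\alpha<\kappa$.
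Continuity of $\nabla f$ also gives
$H_\beta=\overline{\bigcup_{\alpha<\beta}H_\alpha}$ for limit ordinals $\beta$.
The projections onto the spaces $H_\alpha$ therefore form a chain with defect
zero, and Lemma \ref{step} completes the induction.
\end{proof}

We now pass to manifolds. A continuous function $w$ on an open set
$\Omega\subset M$ will be called {\em $L$-concave} if
$t\mapsto w(\sigma(t))-\frac L2\|\sigma'\|^2t^2$ is concave for every geodesic
$\sigma$ in $\Omega$. With the notation
$$
\Delta F=F(1)+F(-1)-2F(0),
$$
this means that $\Delta(w\circ\sigma)\leq L\|\sigma'\|^2$ for all geodesics
$\sigma:[-1,1]\to\Omega$. It is enough to verify the inequality for short
geodesics near each point.

\begin{prop}\label{glue}
Let $w:\Omega\to\mathbb R$ be locally $\Lambda$-Lipschitz, and let $w$ and $-w$
be $L$-concave. For each $\varepsilon>0$ there is $u\in C^2(\Omega)$, of class
$C^\infty$ if $M$ is separable, with $|u-w|\leq\varepsilon$,
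$\|du\|\leq\Lambda+\varepsilon$ and $\|d^2u\|\leq L+\varepsilon$.
\end{prop}

\begin{proof}
Let $p\in\Omega$ and $\eta\in(0,1)$. Take a ball $U_p\subset\Omega$ about $p$
on which normal coordinates are $2$-bi-Lipschitz, the metric is within a factor
$1+\eta$ of the constant one, and the Christoffel form $\Gamma$ has norm at
most $\eta$. In these coordinates, a short geodesic with $\sigma(0)=z$ and
$\sigma'(0)=k$ satisfies $\|\sigma(\pm1)-(z\pm k)\|\leq C\eta\|k\|^2$. Hence
$$
|w(z+k)+w(z-k)-2w(z)|\leq L'\|k\|^2,\qquad L'=L+C\eta(L+\Lambda),
$$
and both functions $\frac{L'}2\|z\|^2\pm w(z)$ are convex. It is well known
that $w$ is then $C^1$ with $L'$-Lipschitz gradient (see \cite{LL}, or mollify
on finite-dimensional sections). The Riemannian Hessian of a function $g$
differs from its coordinate Hessian by $dg\circ\Gamma$. So, if $\eta$ is small
enough, Theorem \ref{hilbert} shows that $w$ and $dw$ are uniform limits on
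$U_p$ of $g$ and $dg$, for functions $g\in C^2(U_p)$ with
$\|d^2g\|\leq L+\varepsilon/2$.

To glue these functions we follow Stone's proof of paracompactness. Well-order
$\Omega$. For $n\geq1$, let $V_{n,p}$ be the set of all $x$ such that $p$ is
the first point with $x\in U_p$, and $B(x,2^{-n})\subset U_p$. These sets cover
$\Omega$, and for fixed $n$ they are at mutual distance at least $2^{-n}$. We
discard the empty ones.

In the coordinates of $U_p$, consider
$\min\{1,2^{n+3}\operatorname{dist}(\cdot,V_{n,p})\}$. By \cite{LL}, it is
within $1/8$ of a $C^1$ function whose gradient is bounded and Lipschitz, with
constants depending only on $n$. Apply Theorem \ref{hilbert} with error $1/8$,
and compose with a smooth function $\mathbb R\to[0,1]$ equal to $1$ on
$(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. We get a $C^2$ function
$b_{n,p}:\Omega\to[0,1]$ which equals $1$ near $V_{n,p}$ and is supported
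within distance $2^{-n-2}$ of $V_{n,p}$. Its first two derivatives are bounded
in terms of $n$ only. Put
$$
b_n=\sum_pb_{n,p},\qquad\chi_{n,p}=b_{n,p}\prod_{m<n}(1-b_m).
$$
The $\chi_{n,p}$ form a locally finite partition of unity. For fixed $n$ their
supports are disjoint, and their first two derivatives are bounded by some
$C_n\geq1$.

Choose $g_{n,p}\in C^2(U_p)$ with $\|d^2g_{n,p}\|\leq L+\varepsilon/2$ and with
$|g_{n,p}-w|$ and $\|dg_{n,p}-dw\|$ at most $2^{-n}\varepsilon/(6C_n)$. Let
$u=\sum\chi_{n,p}g_{n,p}$. Expanding $u-w$, $du-dw$ and $d^2u$ as in Step 3
above gives the three estimates. If $M$ is separable, all the functions chosen
can be taken $C^\infty$.
\end{proof}

\section{Second order uniform bumpability for a weighted distance}

From now on $M$ is complete. We shall see that the bump functions of \cite{AF}
always exist, provided that the size of their supports is measured with
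$d_\rho$. Derivatives are still taken and measured in the original metric.

\begin{defn}
$M$ is {\em second order uniformly bumpable for $d_\rho$} if there is $R>1$
such that, for all $z\in M$ and $\delta\in(0,1)$, some $C^2$ function
$b:M\to[0,1]$ satisfies
\begin{enumerate}
\item[(i)] $b(z)=1$, and $b(x)=0$ if $d_\rho(x,z)\geq\delta$;
\item[(ii)] $\|db\|_\infty\leq R/\delta$ and $\|d^2b\|_\infty\leq R/\delta^2$.
\end{enumerate}
\end{defn}

The main step is a regularization at a fixed scale.

\begin{prop}\label{key}
Let $\Omega\subset M$ be open, $h:M\to\mathbb R$, and $s,\Lambda>0$. Suppose
that, for each $p\in\Omega$, $\rho(p)>s$ and $h$ is $\Lambda$-Lipschitz on
$B(p,s)$. Then there is $u\in C^2(\Omega)$ with
$$
|u-h|\leq\Lambda s,\qquad\|du\|\leq C\Lambda,\qquad\|d^2u\|\leq C\Lambda/s.
$$
\end{prop}

The number $s$ is admissible at each $p\in\Omega$, and the desired estimates
are invariant under rescaling of the metric and of $h$. We may therefore assume
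that $s=32$, that $\Lambda=\lambda:=1/100$, and that for each $p\in\Omega$
\begin{equation}\label{normalized}
\Big|\int_0^\ell K(\gamma',E)\,dt\Big|\leq\frac1{32}
\end{equation}
for all unit speed geodesics $\gamma:[0,\ell]\to B(p,32)$ with $\ell\leq1$ and
all parallel unit fields $E$ orthogonal to $\gamma$. Fix such a point $p$, and
define
$$
\mathcal D=\{(x,\xi)\in TM: x\in B(p,30),\ \|\xi\|<1\},\qquad
\Phi(x,\xi)=(x,\exp_x\xi).
$$
The map $\Phi$ need not be injective. The next two lemmas make up for this.

\begin{lem}\label{jacobi}
The map $\Phi:\mathcal D\to M\times M$ is a local diffeomorphism. If
$(x(\tau),\xi(\tau))$ is a smooth curve in $\mathcal D$ and $y=\exp_x\xi$, then
\begin{equation}\label{first}
\|y'\|\leq2(\|x'\|+\|\xi'\|),\qquad\|\xi'\|\leq2(\|x'\|+\|y'\|).
\end{equation}
If moreover $x$ and $y$ are geodesics, then
\begin{equation}\label{second}
\tfrac12\|y'\|^2-3\|x'\|^2\leq(\|\xi\|^2)''\leq5(\|x'\|^2+\|y'\|^2).
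\end{equation}
\end{lem}

\begin{proof}
Fix $\tau$, and identify the tangent spaces along $\gamma(t)=\exp_x(t\xi)$,
$0\leq t\leq1$, by parallel translation. The field
$X(t)=\partial_\tau\exp_x(t\xi)$ solves the Jacobi equation
$X''+\mathcal R(t)X=0$, with $X(0)=a:=x'$, $X(1)=b:=y'$ and $X'(0)=\xi'$. The
operator $\mathcal R(t)$ is symmetric and annihilates $\xi$, and
$\langle\mathcal R(t)E,E\rangle=\|\xi\|^2K(\gamma',E)$ for unit vectors
$E\perp\xi$. By \eqref{normalized}, the symmetric operator
$S(t)=\int_{t_0}^t\mathcal R$ has norm at most $1/32$ for all $t_0,t\in[0,1]$.
Integration by parts gives
$$
X'(t)-X'(t_0)=-S(t)X(t)+\int_{t_0}^tSX'.
$$
Let $m=\max\|X'\|$ and $\omega=\max_{t,t_0}\|X'(t)-X'(t_0)\|$. Then
$32\omega\leq\|a\|+2m$. Since $b-a$ is the mean value of $X'$, we also have
$m\leq\|a\|+\|b\|+\omega$. It follows that
\begin{equation}\label{almostflat}
\|X'(t)-(b-a)\|\leq\omega\leq\tfrac1{10}(\|a\|+\|b\|)\qquad(0\leq t\leq1).
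\end{equation}
Taking $t=0$ yields \eqref{first}. When $a=0$ it also yields
$\|b-\xi'\|\leq\|\xi'\|/5$. So $d\exp_x(\xi)$ is within $1/5$ of parallel
translation, hence invertible, and $\Phi$ is a local diffeomorphism.

If $x$ and $y$ are geodesics, the second variation formula for the energy reads
$\frac12(\|\xi\|^2)''=\langle X'(1),b\rangle-\langle X'(0),a\rangle$. By
\eqref{almostflat}, this differs from $\|b-a\|^2$ by at most
$(\|a\|^2+\|b\|^2)/5$. Now \eqref{second} follows from
$\frac12\|b\|^2-\|a\|^2\leq\|b-a\|^2\leq2\|a\|^2+2\|b\|^2$.
\end{proof}

The second lemma is a homotopy lifting argument of the kind introduced by
Klingenberg (see \cite{Kl}). The geodesics in it need not be minimizing.

\begin{lem}\label{lift}
{\rm(1)} Let $x:[\tau_0,\tau_1]\to B(p,30)$ and $y:[\tau_0,\tau_1]\to M$ be
smooth curves. Suppose that $\exp_{x(\tau_0)}\xi_0=y(\tau_0)$ and
$\|\xi_0\|+2L(x)+2L(y)<1$. Then $(x,y)$ has a unique lift $(x,\xi)$ to
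$\mathcal D$ through $\Phi$ with $\xi(\tau_0)=\xi_0$, and
$\int\|\xi'\|\leq2L(x)+2L(y)$.

{\rm(2)} Let $x:[-1,1]\to B(p,2)$ be a geodesic with $L(x)\leq\lambda$, and let
$\xi_\pm\in TM_{x(\pm1)}$ have norm at most $\lambda$. Then there is a smooth
field $\xi$ along $x$ such that $\|\xi\|<1$, $\xi(\pm1)=\xi_\pm$, and
$\exp_x\xi$ is a geodesic.
\end{lem}

\begin{proof}
(1) The lift exists for a short time and is unique, since $\Phi$ is a local
diffeomorphism. Trivialize $TM$ along $x$ by parallel translation. By
\eqref{first}, a lift defined on $[\tau_0,\tau)$ is a Lipschitz curve in a
Hilbert space, of length at most $2L(x)+2L(y)$. It therefore has a limit of
norm less than $1$ at $\tau$, and can be continued.

(2) Let $\zeta$ be the field along $x$ which interpolates linearly between
$\xi_-$ and $\xi_+$ in that trivialization. Put $c=\exp_x\zeta$ and
$y_-=c(-1)$. By \eqref{first}, $L(c)\leq6\lambda$. By (1), applied with the
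constant base curve $y_-$, we can write $c=\exp_{y_-}\tilde c$, where
$\tilde c(-1)=0$ and $L(\tilde c)\leq12\lambda$. For $0\leq\mu\leq1$ define
$$
c_\mu(\tau)=\exp_{y_-}\Big((1-\mu)\tilde c(\tau)+\mu\frac{1+\tau}2\tilde c(1)\Big).
$$
This is a homotopy with fixed end points from $c$ to a geodesic $c_1$, and
$L(c_\mu)\leq24\lambda$ by \eqref{first}. As $\lambda+2\lambda+48\lambda<1$,
each curve $(x,c_\mu)$ has a lift starting at $\xi_-$. By the monodromy theorem
for local homeomorphisms \cite[Theorem 4.10]{Fo}, all these lifts end at the
same point. For $\mu=0$ the lift is $\zeta$, which ends at $\xi_+$. The lift for
$\mu=1$ is the required field.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We modify the formulas of \cite{LL, AFe} by setting
$$
v(x)=\inf_{\|\xi\|<1}\{h(\exp_x\xi)+\|\xi\|^2\},\qquad
w(x)=\sup_{\|\xi\|<1}\{v(\exp_x\xi)-10\|\xi\|^2\},
$$
where $\xi$ ranges over $TM_x$. These expressions do not involve $p$. We study
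$v$ on $B(p,3)$ and $w$ on $B(p,2)$. Since $h$ is $\lambda$-Lipschitz on
$B(p,32)$, we have
$$
h-\lambda^2/4\leq v\leq h,\qquad v\leq w\leq h+\lambda^2/40.
$$
Comparison with $\xi=0$ shows that both extrema can be restricted to
$\|\xi\|\leq\lambda$.

Let $x$ be a geodesic in $B(p,3)$ of length $\ell\leq\lambda$, and let $\xi_0$
be a vector of norm at most $\lambda$ at one of its points. By Lemma
\ref{lift}(1), $\xi_0$ extends to a field $\xi$ along $x$ for which $\exp_x\xi$
is constant, and $\|\xi\|^2\leq(\|\xi_0\|+2\ell)^2\leq\|\xi_0\|^2+8\lambda\ell$.
Using $\xi$ as a competitor, with $\xi_0$ at either end of $x$, we find that
$v$ and $w$ are locally $1$-Lipschitz, because $80\lambda<1$. Next, parametrize
$x$ on $[-1,1]$ and place $\xi_0$ at $x(0)$. By \eqref{second},
$\Delta(\|\xi\|^2)\leq5\|x'\|^2$, so
$$
v(x(1))+v(x(-1))\leq2\big(h(\exp_{x(0)}\xi_0)+\|\xi_0\|^2\big)+5\|x'\|^2.
$$
Taking the infimum over $\xi_0$, we see that $v$ is $5$-concave on $B(p,3)$.
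The same argument shows that $-w$ is $50$-concave on $B(p,2)$.

It remains to bound the second differences of $w$ from above. Take $x$,
$\xi_\pm$ and $\xi$ as in Lemma \ref{lift}(2). The geodesic $y=\exp_x\xi$ lies
in $B(p,3)$. The function $F=v\circ y-10\|\xi\|^2$ satisfies
$F(0)\leq w(x(0))$ and, by \eqref{second},
$$
\Delta F\leq5\|y'\|^2-10\big(\tfrac12\|y'\|^2-3\|x'\|^2\big)=30\|x'\|^2.
$$
Hence $F(1)+F(-1)\leq2w(x(0))+30\|x'\|^2$. The supremum of the left side over
$\xi_+$ and $\xi_-$ is $w(x(1))+w(x(-1))$. Thus $w$ is $30$-concave on $B(p,2)$.

Since $p\in\Omega$ was arbitrary, Proposition \ref{glue} applies to $w$ on
$\Omega$. It gives $u\in C^2(\Omega)$ with $|u-h|\leq\lambda$, $\|du\|\leq2$
and $\|d^2u\|\leq51$. These are the desired estimates in our normalization.
\end{proof}

We return to the original metric.

\begin{cor}\label{bump}
Every complete Riemannian manifold is second order uniformly bumpable for
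$d_\rho$, with an absolute constant $R$.
\end{cor}

\begin{proof}
For $k\geq0$ let $r_k=2^{-k}$ and $\Omega_k=\{r_k/4<\rho<4r_k\}$. This is a
locally finite open cover of $M$, and each point lies in at most four of its
members. Proposition \ref{key}, applied to the function $\rho$ with $s=r_k/8$,
gives $\rho_k\in C^2(\Omega_k)$ with $|\rho_k-\rho|\leq r_k/8$,
$\|d\rho_k\|\leq C$ and $\|d^2\rho_k\|\leq C/r_k$.

Fix a smooth $\beta:\mathbb R\to[0,1]$ which is supported in $[1/2,3]$ and
equals $1$ on $[7/8,17/8]$. The function $\beta_k=\beta(\rho_k/r_k)$ vanishes
outside the closed set $\{3r_k/8\leq\rho\leq25r_k/8\}\subset\Omega_k$, so it
extends by zero to a $C^2$ function on $M$. It equals $1$ where
$r_k\leq\rho\leq2r_k$. Hence the functions $\chi_k=\beta_k/\sum_j\beta_j$ form
a partition of unity subordinate to $(\Omega_k)$, with
$$
\|d\chi_k\|\leq C/r_k,\qquad\|d^2\chi_k\|\leq C/r_k^2.
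$$

Given $z$ and $\delta$, let $h=d_\rho(z,\cdot)$ and $s_k=\delta r_k/20$. If
$p\in\Omega_k$, almost minimizing curves between points of $B(p,s_k)$ stay in
$B(p,r_k)$, where $\rho<5r_k$. So $h$ is $5r_k$-Lipschitz on $B(p,s_k)$, and
Proposition \ref{key} provides $u_k\in C^2(\Omega_k)$ with
$$
|u_k-h|\leq\delta r_k^2/4,\qquad\|du_k\|\leq Cr_k,\qquad\|d^2u_k\|\leq C/\delta.
$$
Let $u=\sum\chi_ku_k$. Then $|u-h|\leq\delta/4$. Since $\sum d\chi_k=0$ and
$\sum d^2\chi_k=0$, we have
\begin{align*}
\|du\|&\leq\sum_k\big(\chi_k\|du_k\|+|u_k-h|\,\|d\chi_k\|\big)\leq C,\\
\|d^2u\|&\leq\sum_k\big(\chi_k\|d^2u_k\|+2\|d\chi_k\|\,\|du_k\|
+|u_k-h|\,\|d^2\chi_k\|\big)\leq C/\delta.
\end{align*}
Now take $b=\vartheta(u/\delta)$, where $\vartheta:\mathbb R\to[0,1]$ is a fixed
smooth function equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$.
\end{proof}

\section{The end of the proof}

Two lemmas about condition $(*)$ are still needed.

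\begin{lem}\label{complete}
If $(*)$ holds, the metric space $(M,d_\rho)$ is complete.
\end{lem}

\begin{proof}
A $d_\rho$-Cauchy sequence has a subsequence whose consecutive terms are joined
by curves $c_n$ with $\sum\int_{c_n}\rho\,ds<\infty$. By $(*)$, the
concatenation of the $c_n$ has finite length. So the subsequence converges for
$d$, and hence for $d_\rho$.
\end{proof}

\begin{lem}\label{cases}
Each of the hypotheses {\rm(a)} and {\rm(b)} of Theorem \ref{main} implies
$(*)$.
\end{lem}

\begin{proof}
Fix $x\in M$ and put $k=G(d(o,x)+1)$, so that $G_y\leq k$ for $y\in B(x,1)$. It
suffices to prove that $\rho(x)\geq1/(9k)$. Indeed, along a unit speed curve
$c$ we then have $9\rho(c(t))\geq1/G(t+d(o,c(0))+1)$, which is not integrable.

Under (a), the number $1/k$ is admissible at $x$.

Under (b) we use the classical Riccati argument. Let $a=1/(4k)$, and let
$\gamma:[0,\ell]\to B(x,a)$ be a unit speed geodesic with $\ell\leq a$. Its
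extension to $[-3a/2,\ell+a]$ lies in $B(x,1)$ and has length less than $1/k$.
In a parallel trivialization, let $\mathcal J$ be the operator solution of the
Jacobi equation $\mathcal J''+\mathcal R\mathcal J=0$ with
$\mathcal J(-3a/2)=0$ and $\mathcal J'(-3a/2)=I$. By (b), $\mathcal J$ is
invertible on $[-a,\ell+a]$. There $U=\mathcal J'\mathcal J^{-1}$ is symmetric
and satisfies $U'+U^2+\mathcal R=0$. So every piecewise smooth field $V$ which
vanishes at $-a$ and $\ell+a$ satisfies
$$
\int_{-a}^{\ell+a}\big(\|V'\|^2-\langle\mathcal RV,V\rangle\big)
=\int_{-a}^{\ell+a}\|V'-UV\|^2\geq0.
$$
Take $V=\phi E$, where $E$ is a parallel unit field orthogonal to $\gamma$, and
$\phi$ equals $1$ on $[0,\ell]$ and is affine on the two remaining intervals.
Since $K\geq-k^2$ along the extended geodesic, we obtain
$$
-ak^2\leq\int_0^\ell K(\gamma',E)\,dt\leq\frac2a+2ak^2\leq9k.
$$
Thus $1/(9k)$ is admissible at $x$.
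\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We run the category argument of \cite{DGZ}, as in \cite[Section 3]{AF}, but in
the metric space $(M,d_\rho)$. Let $Y$ be the space of all $\varphi\in C^2(M)$
for which
$$
\|\varphi\|_Y=\max\{\|\varphi\|_\infty,\|d\varphi\|_\infty,\|d^2\varphi\|_\infty\}
$$
is finite. It is a Banach space on every Riemannian manifold
\cite[Lemma 3.2]{AF}. For $n\geq2$, let $\mathcal U_n$ be the set of
$\varphi\in Y$ such that, for some $t>0$, the set
$\{f-\varphi<\inf(f-\varphi)+t\}$ has $d_\rho$-diameter at most $2/n$. It is
open: if $t$ works for $\varphi$, then $t/3$ works for every function within
$t/3$ of $\varphi$.

To see that $\mathcal U_n$ is dense, let $\varphi\in Y$ and $t>0$. Choose $z$
with $(f-\varphi)(z)<\inf(f-\varphi)+t$, and let $b$ be the bump at $z$ given
by Corollary \ref{bump} for $\delta=1/n$. The function $f-\varphi-tb$ is
smaller than $\inf(f-\varphi)$ at $z$, and is at least $\inf(f-\varphi)$ where
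$d_\rho(z,\cdot)\geq1/n$. So $\varphi+tb\in\mathcal U_n$, while
$\|tb\|_Y\leq Rn^2t$ is as small as we please.

By Baire's theorem there is $\varphi\in\bigcap_n\mathcal U_n$ with
$\|\varphi\|_Y<\varepsilon$. Every minimizing sequence of $f-\varphi$ is
$d_\rho$-Cauchy, and so converges in $M$ by Lemma \ref{complete}. Interlacing
two such sequences shows that they have the same limit $x_0$. By lower
semicontinuity, $x_0$ is a minimum point. This proves (1) and (2).

Suppose now that $M$ is separable. Let $D$ be a small closed ball in normal
coordinates about $x_0$. Let $\chi\in Y$ be a $C^\infty$ function equal to $1$
on $D$ and supported in a slightly larger coordinate ball. Since the minimum is
strong, $\inf_{M\setminus D}(f-\varphi)>(f-\varphi)(x_0)$. This inequality
persists under uniformly small changes of $\varphi$. By Proposition \ref{glue},
it holds for some $C^\infty$ function $u$ with $\|u\|_Y<\varepsilon$ in place
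of $\varphi$. Stegall's principle \cite{St} says that a proper, lower
semicontinuous function which is bounded below on a closed ball of a Hilbert
space acquires a strong minimum after subtracting a suitable linear functional
$l$ of arbitrarily small norm. Apply it to $f-u$ on $D$. If $l$ is small enough,
$u+\chi l$ satisfies (1), (2) and (3).

The last assertion of the theorem is Lemma \ref{cases}.
\end{proof}

\section{Two examples}\label{sec:ex}

The first example is the familiar model surface on which the Omori--Yau maximum
principle fails; compare \cite{PRS}, and see \cite[Section 8]{AFe} for a
related obstruction. We include the computation to cover every monotone $G$.

\begin{ex}
{\em Let $G:[0,\infty)\to[1,\infty)$ be nondecreasing, with
$\int_0^\infty1/G<\infty$. There is a complete simply connected surface with
$-G_x^2\leq K<0$ on which the conclusion of Theorem \ref{main} fails.}

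By shifting and mollifying, we may replace $G$ by a smaller function with the
same properties which is smooth and equals $1$ near $0$. Solve $j''=G^2j$ with
$j(0)=0$ and $j'(0)=1$. The metric $dr^2+j(r)^2d\theta^2$ on the plane is
complete and has curvature $-G(r)^2$. The function $m=j/j'\geq0$ satisfies
$m'=1-G^2m^2\leq2-2Gm$. Therefore
$$
\int_0^Tm\leq\int_0^T\frac1G-\frac12\int_0^T\frac{m'}G
=\int_0^T\frac1G-\frac{m(T)}{2G(T)}-\frac12\int_0^T\frac{mG'}{G^2}
\leq\int_0^\infty\frac1G.
$$
So $f=\int_r^\infty m$ is bounded, and it is smooth because $m=\tanh$ near $0$.
Its Hessian has the eigenvalue $-mj'/j=-1$ in the angular direction, and hence
also at the origin. Thus $f-\varphi$ has no local minimum if
$\|d^2\varphi\|_\infty<1$.
\end{ex}

In the second example the Omori--Yau principle does hold, by \cite{Om}. The
idea of using nearly conical points to obstruct two-sided Hessian estimates
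comes from \cite{DN} and \cite{HMRV}, where it is applied to $L^p$ estimates.
For uniform bounds a holonomy argument is enough.

\begin{ex}
{\em There is a complete surface with $K\geq0$ on which the conclusion of
Theorem \ref{main} fails.}

Let $P$ be the closed convex subset of $[0,\infty)\times\mathbb R$ lying above
the polygonal line with vertices $p_n=(\log n,1/n)$, $n\geq1$. The side
$[p_n,p_{n+1}]$ has length at most $2/n$. The double of $P$ along its boundary
is flat except at the points $p_n$. Near $p_n$ its metric is
$dt^2+a_n^2t^2d\theta^2$, with $0<a_n<1$. Choose disjoint closed conical discs
about the $p_n$, with radii $\tau_n$ so small that $\sum\tau_n<\infty$ and
$\pi\tau_n\leq\sin(\pi a_n)/n$. Replace the $n$-th disc by the cap
$$
dt^2+j_n(t)^2d\theta^2,\qquad t_n:=(1-a_n)\tau_n/2\leq t\leq\tau_n,
$$
where $j_n$ is a smooth concave function obtained by rounding the corner of
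$\min\{t-t_n,a_nt\}$. The resulting surface $M$ is smooth and has $K\geq0$. It
is complete, because $\sum\tau_n<\infty$.

Join the centres of the $n$-th and $(n+1)$-th caps by the arc $\gamma_n$ which
follows a meridian, the side $[p_n,p_{n+1}]$, and another meridian. Then
$L(\gamma_n)\leq2/n$, and these arcs form a properly embedded half-line
$\gamma$. Define $f$ on $\gamma$ to be continuous, with slope $-1/n$ along
$\gamma_n$, and put $f=+\infty$ elsewhere. This function is lower
semicontinuous, and it is bounded below since $\sum2/n^2<\infty$.

Let $\varphi\in C^2(M)$ and $L=\|d^2\varphi\|_\infty<1/3$. The boundary of the
$n$-th cap has length at most $2\pi\tau_n$, and parallel translation around it
is a rotation by the angle $\pm2\pi a_n$. At each point of this circle we
therefore have
$$
2\sin(\pi a_n)\|\nabla\varphi\|\leq2\pi\tau_nL,
$$
so that $\|\nabla\varphi\|\leq L/n$. Since $\gamma_n$ meets the circle and
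$\|\nabla\varphi\|$ is $L$-Lipschitz, we get $\|\nabla\varphi\|\leq3L/n<1/n$ on
$\gamma_n$. Hence $f-\varphi$ decreases strictly along $\gamma$ and has no
minimum.
\end{ex}

Both examples extend to every dimension greater than two, finite or infinite:
take the product with a Hilbert space and put $f=+\infty$ off the totally
geodesic surface $M\times\{0\}$. By \cite[Section 3]{AF}, a complete manifold
which is second order uniformly bumpable for the distance $d$ satisfies the
variational principle. So none of these manifolds has that property, although
by Corollary \ref{bump} all of them have it for $d_\rho$.

\end{document}
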